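# Chern-Simons Gravity with Dynamical Torsion at Critical Couplings: Massless Modes and the Complete List of Unitary Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the general three-dimensional gravity Lagrangian at most quadratic in curvature and torsion, with a Chern-Simons term and all parity-odd torsion-curvature mixings, linearized about Minkowski space. We obtain (i) a necessary and sufficient unitarity criterion for all values of its eleven couplings, including the critical ones at which massless poles and extra gauge symmetries appear; (ii) the complete list of unitary particle spectra. There are 23, counting the empty one, and eight of them contain massless particles. At most two massless particles propagate. The Chern-Simons term does affect unitarity: one family, carrying a massive spin 2, a massive spin 1 and a massless scalar, is unitary only when the Chern-Simons coupling reaches a threshold.

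## I. Introduction

Einstein gravity has no local excitations in three dimensions. Massive gravitons appear when one adds a Chern-Simons term [1] or a suitable curvature-squared term [2]. The latter, taken alone, propagates one healthy massless mode, thanks to a linearized Weyl symmetry [3,4]. Special couplings can therefore give spectra quite different from the generic one.

Dynamical torsion is another source of particles. The parity-even quadratic model was analyzed in Ref. [5], and aspects of its AdS sector and nonlinear dynamics in Refs. [6,7]. Helayël-Neto, Hernaski, Pereira-Dias, Vargas-Paredes and Vasquez-Otoya [8] added a Chern-Simons term and inverted the wave operator with the projectors of Ref. [9]. For generic couplings they found only massive poles, and unitarity conditions independent of the Chern-Simons coefficient. They left open the effect of parity-odd torsion-curvature terms, and whether massless modes can propagate unitarily.

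The second question concerns the critical couplings, where mass terms vanish and the gauge symmetry may grow. In four dimensions the projector method [10] has been extended to parity violation [11,12], and critical cases have been surveyed by computer [13]. Massless residues are usually found there by solving the source constraints in components, model by model [12,13]. We know of no classification of the critical cases of the three-dimensional parity-violating theory.

This paper gives one, with no genericity assumption. Let $n_2$, $n_1$, $n_0$ count the massive particles of spin $\pm2$, $\pm1$, $0$, a parity doublet counting as two. Let $\nu$ count the massless particles, which carry no helicity in three dimensions [14]. Let $\ell$ be the number of nonzero entries among $n_2,n_1$. We show that the unitary spectra $(n_2,n_1,n_0;\nu)$ are exactly those with

$$n_2,n_1\le2,\qquad n_0+\nu+\ell\le2, \tag{1}$$

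together with the single exception $(1,1,0;1)$.

We use two standard tools: the sign characteristic of Hermitian matrix functions [15], and a line of momenta crossing the light cone, which is the simplest Kostant slice [16]. Together they let us treat the massless pole without solving any source constraint.

Sec. II defines the model and Sec. III gives its wave operator. Sec. IV treats the massive and massless poles and derives the list of spectra. Sec. V contains our concluding remarks, and the Appendix realizes each spectrum.

## II. Description of the Model

We use the signature $(-,+,+)$ and the dualized spin connection $\omega_\mu{}^a$. Let $F_{\mu a}$ be the Hodge dual of its curvature, and let $K_{\mu a}$ be the difference between $\omega$ and the Levi-Civita connection. The tensor $K$ is algebraically equivalent to the torsion. Subscripts $2,1,0$ denote symmetric traceless, antisymmetric and trace parts.

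Each irreducible type allows three quadratic invariants. The Riemann-Cartan scalar curvature differs from the Levi-Civita one, $\tilde R$, by $K^2$ terms and a divergence. The general Lagrangian is therefore

$$\begin{aligned}2\mathcal L={}&e\big[\mu_2\tilde R+mK_2^2+\mu_1K_1^2+2\mu_0K_0^2\\&+(\kappa-\kappa_2)K_2\!\cdot\! F_2+(\kappa_1-\kappa_2)K_1\!\cdot\! F_1+(\kappa_0-\kappa_2)K_0\!\cdot\! F_0\\&+\gamma_2F_2^2+(4\gamma_1-\gamma_2)F_1^2+\tfrac12(3\gamma_0-\gamma_2)F_0^2\big]+\kappa_2\mathcal L_{CS},\end{aligned}\tag{2}$$

where $\mathcal L_{CS}=\epsilon^{\mu\nu\rho}\omega_\mu{}^a\partial_\nu\omega_{\rho a}+O(\omega^3)$. The eleven couplings are arbitrary real numbers. As in Ref. [8], we omit the cosmological and translational Chern-Simons terms, which would remove the torsionless flat vacuum. We call the couplings *critical* if $m\mu_2\mu_1\mu_0=0$.

The model of Ref. [8] has no $K\cdot F$ terms. Matching its coefficient matrices to those of Sec. III gives, up to overall normalization and orientation,

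$$\begin{gathered}m=u,\quad \mu_2=s-u,\quad \mu_1=-t,\quad \mu_0=\tfrac12(u+3r),\\ \gamma_2=\beta+\gamma,\quad\gamma_1=\tfrac12\beta,\quad\gamma_0=\tfrac14\xi,\quad \kappa=\kappa_2=\kappa_1=\kappa_0=4d.\end{gathered}\tag{3}$$

## III. Calculation of the Propagator

### A. Helicity sectors

Modulo local Lorentz transformations and diffeomorphisms, the linearized fields are $K$ and the symmetric transverse tensor $G=F|_{K=0}$. Indeed, at every $p\neq0$ the linearized Einstein operator maps onto such tensors, and its kernel consists of the diffeomorphisms.

Fix null vectors with $n\cdot\bar n=1$ and set

$$p=n-\tfrac z2\bar n,\qquad q=n+\tfrac z2\bar n,\qquad z=-p^2=x^2 .$$

Up to sign, every nonzero real momentum is Lorentz equivalent to one of these $p$.

Define $(\operatorname{curl}v)_\mu=i\epsilon_\mu{}^{\nu\rho}p_\nu v_\rho$. Let $b$ be $i$ times a real unit vector orthogonal to $n$ and $\bar n$, with sign such that $\operatorname{curl}b=q$. Then $\operatorname{curl}q=zb$. For $z>0$ put

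$$b_\pm=\frac{q/x\pm b}{\sqrt2},\quad \hat p=\frac px,\quad \Theta=b_+b_-+b_-b_+,\quad \mathcal E=b_+b_--b_-b_+,$$

where juxtaposition is the tensor product. Thus $\operatorname{curl}b_\pm=\pm xb_\pm$ and $\eta=\Theta-\hat p\hat p$. We expand

$$\begin{aligned}K&=\sum_\pm\big[S_2^\pm b_\pm b_\pm+S_1^\pm(b_\pm\hat p+\hat pb_\pm)+X_1^\pm(b_\pm\hat p-\hat pb_\pm)\big]+\psi(\Theta+2\hat p\hat p)+\phi\,\eta+k\,\mathcal E,\\ G&=\sum_\pm \pm xX_2^\pm b_\pm b_\pm+xw\,\Theta .\end{aligned}$$

Write $\rho=w+k$ and $\theta=\psi+\phi$. With the curl acting on the first index,

$$F=G+\operatorname{curl}K=\sum_\pm\pm x\big[(S_2^\pm+X_2^\pm)b_\pm b_\pm+(S_1^\pm+X_1^\pm)b_\pm\hat p\big]+x\rho\,\Theta+x\theta\,\mathcal E .$$

Below, a product of amplitudes $XY$ means $\operatorname{Re}\bar XY$. The tensors $b_\pm b_\pm$, $b_\pm\hat p$, $\Theta$, $\mathcal E$ have Hermitian squares $1,-1,2,2$. At second order,

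$$e\tilde R\to\sum_\pm (X_2^\pm)^2-2w^2,\qquad \mathcal L_{CS}\to\sum_\pm\pm x\big[(S_2^\pm+X_2^\pm)^2-(S_1^\pm+X_1^\pm)^2\big]+4x\rho\theta .$$

Substitution in (2) gives the Hermitian form of the wave operator,

$$Q=\sum_\pm\big[M_2(\pm x)-2M_1(\pm x)\big]+2L_0. \tag{4}$$

For $\lambda=1,2$, the form $M_\lambda(\pm x)$ acts on $(S,X)=(S_\lambda^\pm,X_\lambda^\pm)$, and

$$M_\lambda(x)=mS^2+\mu_\lambda X^2+\tfrac\lambda2x(S+X)(\kappa S+\kappa_\lambda X)+\gamma_\lambda x^2(S+X)^2, \tag{5}$$

$$\begin{aligned}L_0={}&-\mu_2w^2+\mu_1k^2+3m\psi^2+3\mu_0\phi^2\\&+x\big[(\kappa_2w+\kappa_1k)\theta+\rho(\kappa\psi+\kappa_0\phi)\big]+z\,(c\,\theta^2+\gamma_0\rho^2),\qquad c=4\gamma_1-\gamma_2 .\end{aligned}\tag{6}$$

### B. Fields regular on the light cone

The helicity basis is singular at $z=0$. To describe regular fields, let $y=\operatorname{curl}\otimes1+1\otimes\operatorname{curl}$, which equals $\pm\lambda x$ on helicity $\pm\lambda$. Write

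$$K_2=P(y)\,\bar n\bar n,\qquad K_1=U_1(y)(b\bar n-\bar nb),\qquad G=2U_2(y)\,bb,$$

where $P=\sum_{i=0}^4P_iy^i$ and $U_1,U_2$ are quadratic polynomials. Since $\bar n=(q-p)/z$, the amplitudes are

$$(S_\lambda^\pm,X_\lambda^\pm)=\frac{c_\lambda}{z}\,(P,\;yU_\lambda)\Big|_{y=\pm\lambda x},\quad \psi=\frac{P(0)}{2z},\quad w=-\frac{U_2(0)}x,\quad k=\frac{U_1(0)}x, \tag{7}$$

with $c_2=1/2$ and $c_1=-1/\sqrt2$.

For each polynomial, the Jacobian from coefficients to amplitudes is a nonzero constant: it is proportional to $x^{10}/z^5$ for $P$ and to $x^3/x^3$ for $U_\lambda$. Hence $y^i\bar n\bar n$ and $y^i(b\bar n-\bar nb)$ remain bases at $z=0$. So do $bb$, $y\,bb=qb+bq$ and $y^2bb=2qq+2zbb$. A field is therefore regular exactly when $\phi$ and the coefficients of $P,U_1,U_2$ are analytic in $z$.

### C. Poles and residues

By Rellich's theorem, an analytic Hermitian matrix can be diagonalized analytically near any real $z_0$ (see [15]). After a regular invertible change of fields, we thus have

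$$Q\simeq\operatorname{diag}\big(\sigma_1(z-z_0)^{e_1},\dots,\sigma_N(z-z_0)^{e_N},0,\dots,0\big),\qquad\sigma_i=\pm1 .$$

The zeros are the gauge directions, including any accidental ones. A regular source obeying the gauge constraints has no component along them, so the saturated propagator is proportional to $\sum_i\sigma_i|\Sigma_i|^2(z-z_0)^{-e_i}$.

As in Refs. [8,10], *unitary* means that all poles are simple, lie at real $z_0\ge0$, and have the residue sign of a canonical scalar, for which $Q=z-M^2$. Define

$$\delta=\sum_ie_i,\qquad J=\sum_{e_i\ \rm odd}\sigma_i,\qquad\Delta=\delta-J\ge0 .$$

Here $\delta$ is the order of vanishing of the determinant modulo gauge directions. The number $J$ is the increase across $z_0$ of $i_+(Q)$, the number of positive eigenvalues. The point $z_0\geq0$ is healthy exactly when $\Delta=0$, and it then carries $J$ particles. Eliminating a block that is invertible at $z_0$ changes neither $\delta$ nor $J$.

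## IV. Spectral Consistency Analysis

### A. Massive poles

For $z\ne0$ the sectors in (4) are independent. The determinant of (5) is

$$D_\lambda=m\mu_\lambda+\tfrac\lambda2(m\kappa_\lambda+\mu_\lambda\kappa)x+\big[(m+\mu_\lambda)\gamma_\lambda-\tfrac{\lambda^2}{16}(\kappa-\kappa_\lambda)^2\big]x^2 .$$

In the variables $S$ and $S+X$, the coefficient of $S^2$ is $m+\mu_\lambda$ and the off-diagonal entry is $-\mu_\lambda+\lambda(\kappa-\kappa_\lambda)x/4$. There are four possibilities.

- If $m+\mu_\lambda\ne0$, eliminating $S$ leaves $f_\lambda=(-1)^\lambda D_\lambda/(m+\mu_\lambda)$, up to a positive factor.
- If $m=\mu_\lambda=0$ and $\kappa_\lambda=\kappa$, then $S$ drops out, leaving $f_\lambda=(-1)^\lambda(\lambda\kappa x/2+\gamma_\lambda x^2)$.
- If $m=\mu_\lambda=0$ and $\kappa_\lambda\neq\kappa$, there is no massive pole.
- If $m=-\mu_\lambda\neq0$, there is no pole when $\kappa_\lambda=\kappa$. Otherwise $D_\lambda$ has a nonzero double root, with $\delta=2$ and $J=0$.

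Let $g_\lambda$ be the coefficient of $x^2$ in $f_\lambda$. A root $x_0\ne0$ is healthy when it is real and simple and $x_0f_\lambda'(x_0)>0$. In particular, two nonzero roots must have opposite signs. These sectors therefore require:

**(a)** For $\lambda=1,2$: if $m=-\mu_\lambda\ne0$, then $\kappa_\lambda=\kappa$. Whenever $f_\lambda$ is defined, it is zero, or a monomial, or satisfies $f_\lambda(0)\le0\le g_\lambda$.

Then $n_\lambda\le2$ is the number of nonzero roots of $f_\lambda$, and it is zero if $f_\lambda$ is undefined or vanishes identically.

For helicity 0, set $Y_2=xw$, $Y_1=xk$ and $Y=Y_1+Y_2$. The terms of (6) that involve $\mu_\lambda$ or $\kappa_\lambda$ are

$$-(-1)^\lambda\mu_\lambda Y_\lambda^2/z+\kappa_\lambda Y_\lambda\theta,\qquad\lambda=1,2 .$$

If $\mu_\lambda\neq0$, they result from eliminating an auxiliary variable $v_\lambda$ from

$$2v_\lambda Y_\lambda+(-1)^\lambda z\,(v_\lambda-\kappa_\lambda\theta/2)^2/\mu_\lambda .$$

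If $\mu_\lambda=0$, we keep only the first term and put $v_\lambda=\kappa_\lambda\theta/2$. At fixed $Y$, the variable $Y_1$ now occurs only in $2Y_1(v_1-v_2)$. It imposes $v_1=v_2\equiv v$, or drops out if this holds identically. What remains is a linear pencil $\mathcal P(z)=\mathcal V+z\mathcal T$, with

$$\begin{aligned}\mathcal V&=3m(\theta-\phi)^2+3\mu_0\phi^2+Y\big[2v+\kappa\theta+(\kappa_0-\kappa)\phi\big]+\gamma_0Y^2,\\ \mathcal T&=c\,\theta^2+\sum_{\lambda:\ \mu_\lambda\ne0}\frac{(-1)^\lambda}{\mu_\lambda}\Big(v-\frac{\kappa_\lambda\theta}2\Big)^2 .\end{aligned}\tag{8}$$

The pair $(\theta,v)$ ranges over the subspace $W$ on which $v=\kappa_\lambda\theta/2$ for every $\lambda$ with $\mu_\lambda=0$. The condition for this sector is:

**(b)** At $z\ne0$, the rank of $\mathcal P$ falls below its generic value only on the positive axis, and $\Delta=0$ there.

Since $\mathcal T$ has rank at most two, (b) concerns the roots of a polynomial of degree at most two. Their number is $n_0$.

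### B. Massless poles

At $z=0$, the helicities are coupled through (7). Call $P$, $U_2$, $U_1$ *heavy* when $m$, $\mu_2$, $\mu_1$, respectively, is nonzero. Call all other fields, including $\phi$, *light*.

The Jacobians in (7) are constant, so the determinant of the heavy block at $z=0$ is a nonzero multiple of a product of these nonzero couplings. We may thus eliminate the heavy fields, helicity by helicity. The result is

$$Q_\perp+Q_0,$$

where $Q_\perp$ contains the helicities $\pm1,\pm2$. The form $Q_0$ is $2L_0$ with the heavy members of $\psi,w,k$ eliminated.

A sector $\lambda$ with $m\mu_\lambda\neq0$ does not contribute to $Q_\perp$. The others are of three types.

| Type | Couplings | Light amplitudes | Form, up to a positive factor |
|---|---|---|---|
| A | exactly one of $m,\mu_\lambda$ is zero | $S$ if $m=0$, otherwise $X$ | $f_\lambda(\pm x)\,(1+O(x))$ |
| B | $m=\mu_\lambda=0$, $\kappa_\lambda\ne\kappa$ | $S$ and $X$ | $2\times2$, determinant $\propto-x^2$ |
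| C | $m=\mu_\lambda=0$, $\kappa_\lambda=\kappa$ | $S+X$ | $f_\lambda(\pm x)$ |

A sector of type A or C is *void* if $f_\lambda\equiv0$. All other sectors in the table are *live*.

For a live sector, let $o_\lambda$ be the order of $f_\lambda$ at $x=0$, with $o_\lambda=2$ for type B. Put $\varepsilon_\lambda=\operatorname{sgn}g_\lambda$ for a sector of type A or C with $o_\lambda=2$, and $\varepsilon_\lambda=0$ in every other case.

**Splitting.** Let $\mathcal N$ be the set of helicity-0 amplitudes of those regular light fields whose live amplitudes all vanish. Choose a basis of the regular light fields modulo gauge directions, as follows. First take a basis of $\mathcal N$ modulo its gauge directions. Then add vectors whose live amplitudes form a basis of all attainable live amplitudes.

Removing the helicity-0 components of the added vectors is a triangular operation of unit determinant over the meromorphic functions of $z$. It separates $Q_\perp$ from $Q_0$. Therefore

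$$\delta(Q)=\delta_\perp+\delta(Q_0|_{\mathcal N}),\qquad J(Q)=J_\perp+J_0, \tag{9}$$

where $J_0=J(Q_0|_{\mathcal N})$, and $\delta_\perp$, which may be negative, is the order in $z$ of the determinant of $Q_\perp$ in this basis.

**The transverse numbers.** For $z<0$, the eigenvalues $\pm\lambda x$ of the self-adjoint operator $y$ are imaginary. Each eigenspace is then isotropic and paired with the opposite one, so $Q_\perp$ has signature zero. For small $z>0$ the table gives signature $2(\varepsilon_1+\varepsilon_2)$. Hence

$$J_\perp=\varepsilon_1+\varepsilon_2,\qquad \delta_\perp=\sum_{\rm live}o_\lambda-j, \tag{10}$$

where $x^{-j}$ is the order of the Jacobian from the basis to the live amplitudes.

We compute $j$ from (7).

- A pair $X_\lambda^\pm$ contributes $x/x^2=x^{-1}$.
- A single pair of values of $P$, or of $P+yU_\lambda$, contributes $x/z^2=x^{-3}$.
- Two pairs of values of $P$ contribute the Vandermonde factor $x^6/z^4=x^{-2}$.
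- If there are two pairs and at least one comes from $P+yU_\lambda$, the only relation is that their even parts agree at $z=0$. They contribute $x\cdot x\cdot z/z^4=x^{-4}$.

Thus, for $m\neq0$, $j$ is the number of live sectors. For $m=0$ it is given in the following table, where $N_B$ counts the sectors of type B.

| Live sectors ($m=0$) | $j$ | Scale of $\psi$ in $\mathcal N$ |
|---|---|---|
| none | $0$ | $z^{-1}$ |
| one | $3+N_B$ | $1$ |
| two, neither of type C | $2+N_B$ | $z$ |
| two, at least one of type C | $4+N_B$ | $1$ |

**The set $\mathcal N$.** Up to a gauge direction, $\mathcal N$ is obtained by letting each light amplitude be a fixed scale times an independent analytic function of $z$. The scale of $\phi$ is $1$, and that of $\psi$ is listed above. The amplitude of a light $U_\lambda$ ($w$ for $\lambda=2$, $k$ for $\lambda=1$) has scale $x^{-1}$ if its sector is void, or if it is of type C and the other sector is void. Otherwise it has scale $x$.

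To verify this, note that a void sector imposes no condition. A live sector of type A or B makes its light polynomials divisible by $y^2-\lambda^2z$. Their values at $y=0$ then gain a factor of $z$, and $P(0)$ gains $z^2$ if this happens in both sectors.

A live sector of type C requires $P+yU_\lambda=0$ at $y=\pm\lambda x$. The two higher coefficients of $U_\lambda$ can be chosen to satisfy this exactly when

$$P_0\equiv0,\qquad U_\lambda(0)\equiv-P_1\pmod z .$$

The coefficient $P_1$ is free if the other sector is void, and is a multiple of $z$ if that sector is live of type A or B. If both sectors are live of type C, the free $P_1$ adds a generator with $w=-k$. This is a gauge direction of (6), since then $\mu_1=\mu_2=0$ and $\kappa_1=\kappa_2$.

By (9) and (10), the condition $\Delta(Q)=0$ at $z=0$ becomes:

**(c)** $\displaystyle\Delta(Q_0|_{\mathcal N})=\tau,\qquad\text{where}\quad \tau=j+\sum_{\rm live}(\varepsilon_\lambda-o_\lambda).$

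We have proved the following.

**Theorem 1.** *For any values of the couplings, the linearization of (2) is unitary if and only if (a), (b) and (c) hold. The number of massless particles is then $\nu=\varepsilon_1+\varepsilon_2+J_0$.*

The matrices in (b) and (c) are explicit and of size at most four. At noncritical couplings, $\tau=0$ and $Q_0=6\mu_0\phi^2+O(z)$, so there is no massless pole, in agreement with Ref. [8].

### C. The unitary spectra

**Theorem 2.** *The spectra of the unitary models (2) are exactly those satisfying (1), together with $(1,1,0;1)$. The latter requires $m=0$ and $\kappa\neq0$. All 23 spectra occur within the family (3).*

Existence is shown in the Appendix. To prove that nothing else occurs, assume that the model is unitary.

Consider the helicity-0 form with the auxiliary variables $v_\lambda$. The block formed by its heavy variables and their $v_\lambda$ is invertible at $z=0$. Eliminating it gives $Q_0/2$, in variables that differ from those of $\mathcal N$ by powers of $z$. Hence $\mathcal P$ has jump $J_0$ at $z=0$.

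By (b), $i_+(\mathcal P)$ then increases by $n_0+J_0$ between large negative and large positive $z$. Adding a positive multiple of $\mathcal T$ raises $i_+$ by at most $i_+(\mathcal T)$. Therefore

$$n_0+\nu\le i_+(\mathcal T)+\varepsilon_1+\varepsilon_2 . \tag{11}$$

**Case $m\ne0$.** We can write $\mathcal T=\mathcal T_1+\mathcal T_2$, with

$$\mathcal T_\lambda=(-1)^\lambda\Big[\frac{(v-\kappa\theta/2)^2}{m}+\frac{(v-\kappa_\lambda\theta/2)^2}{\mu_\lambda}-\frac{4\gamma_\lambda}{\lambda^2}\theta^2\Big],$$

omitting the middle term if $\mu_\lambda=0$. We claim that, on $W$, the number $i_+(\mathcal T_\lambda)+\varepsilon_\lambda$ is at most $1$, and is at most $0$ if $n_\lambda>0$.

- If $\mu_\lambda(m+\mu_\lambda)\neq0$, then $\varepsilon_\lambda=0$. Completing the square gives
$$\mathcal T_\lambda=\tilde v^2/f_\lambda(0)-4g_\lambda\theta^2/\lambda^2,$$
where $\tilde v$ is $v$ shifted by a multiple of $\theta$. If $n_\lambda>0$, this is nonpositive by (a). If $n_\lambda=0$, then $g_\lambda=0$ and the rank is at most one.
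- If $\mu_\lambda=-m$, then (a) gives $\kappa_\lambda=\kappa$. The first two terms cancel, and $n_\lambda=\varepsilon_\lambda=0$.
- If $\mu_\lambda=0$, then $\mathcal T_\lambda=-4g_\lambda\theta^2/\lambda^2$ on $W$. The possibilities $n_\lambda>0$ and $\varepsilon_\lambda=1$ exclude each other, and each implies $g_\lambda>0$.

This proves the claim. Since $i_+$ is subadditive, (11) gives $n_0+\nu\le2-\ell$.

For the two remaining cases $m=0$, and we use three consequences of (8).

- If a sector of type B is present, then $\dim W\le1$.
- If there is none, $W$ contains the line $v=\kappa\theta/2$, on which
$$\mathcal T=-(g_2+4g_1)\,\theta^2. \tag{12}$$
- If there is none and some sector is of type C, then $W$ is that line.

**Case $m=0$, $\kappa\ne0$.** Here $\varepsilon_1=\varepsilon_2=0$. A sector of type B has $n_\lambda=0$. For types A and C, (a) gives $g_\lambda\ge0$, with $n_\lambda=1$ if $g_\lambda>0$ and $n_\lambda=0$ otherwise. Thus $i_+(\mathcal T)\le1$, and $n_0+\nu\le1$. It only remains to exclude $(1,1,1;0)$.

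Suppose that this spectrum occurs. Then (12) is negative. A sector of type C would give $i_+(\mathcal T)=0$, so both sectors are of type A, and $\tau=0$.

Condition (c) and $\nu=0$ give $\delta(Q_0|_{\mathcal N})=0$. The generic rank of $Q_0$ therefore equals its rank on $\mathcal N$ at $z=0$. Now $Q_0=6\mu_0\phi^2+O(z)$ in the variables $\psi,\phi$. So either $\mu_0=0$ and $Q_0\equiv0$, or $\mu_0\ne0$ and $Q_0$ has a gauge direction with $\psi=1$, $\phi=O(z)$. In both cases $\mathcal P$ has a gauge vector $h(z)$ with $\theta\not\equiv0$.

The massive scalar supplies a vector $\chi$ with $\mathcal P(z_0)\chi=0$ and $\mathcal T(\chi,\chi)>0$. From $\mathcal P(z)h(z)=0$ and its derivative we get, for generic real $z$,

$$\mathcal T(\chi,h)=0,\qquad\mathcal T(h,h)=0 .$$

The projections of $\chi$ and $h$ thus span the plane $W$, and $\mathcal T\ge0$ on it. This contradicts (12).

**Case $m=\kappa=0$.** Now $n_2=n_1=0$, and we must show that $n_0+\nu\le2$. If $\varepsilon_1+\varepsilon_2\le0$, this follows at once from (11).

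If $\varepsilon_1+\varepsilon_2=1$, one sector has $g_\lambda>0$ and the other is void or of type B. Then $i_+(\mathcal T)\le1$, which suffices.

If $\varepsilon_1=\varepsilon_2=1$ and a sector is of type C, then $i_+(\mathcal T)=0$, which again suffices.

Finally, let $\varepsilon_1=\varepsilon_2=1$ with both sectors of type A. Then $\tau=0$, and eliminating $w,k$ from (6) gives

$$Q_0|_{\phi=0}=-2(g_2+4g_1)\,z\,\psi^2+O(z^2),\qquad g_2+4g_1>0 .$$

If $\mu_0\ne0$, eliminating $\phi$ does not alter this leading term. As $\psi$ has scale $z$, we find an exponent $e_i=3$, which violates (c). If $\mu_0=0$, then $Q_0|_{\mathcal N}=O(z)$. Condition (c) would make $Q_0\ge0$ for small $z>0$, which is false. These couplings are thus never unitary. $\square$

Explicitly, the spectra are as follows.

| $(n_2,n_1)$ | Allowed $(n_0;\nu)$ | Number |
|---|---|---|
| $(0,0)$ | $(0;0),(1;0),(2;0),(0;1),(1;1),(0;2)$ | 6 |
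| $(1,0),(2,0),(0,1),(0,2)$ | $(0;0),(1;0),(0;1)$ | 12 |
| $(1,2),(2,1),(2,2)$ | $(0;0)$ | 3 |
| $(1,1)$ | $(0;0),(0;1)$ | 2 |

### D. The role of the Chern-Simons term

Ref. [8] gives one set of inequalities for each spin. Each set describes a sector carrying two particles, and these conditions are indeed independent of $d$. The three sets cannot hold together, however. They require $f_2(0)$, $f_1(0)$ and $a=(1/\mu_1-1/\mu_2)^{-1}$ to be negative, whereas

$$\frac1{f_2(0)}+\frac1{f_1(0)}+\frac1a=0 .$$

Some modes must be removed, and then $d$ can matter in both directions.

First, take $u=r=\xi=0$, $st\ne0$, $\beta<0$ and $\beta+\gamma>0$ in the model of Ref. [8]. By item 4 of the Appendix, this model is unitary if and only if

$$16\,d^2\Big(\frac1s+\frac1t\Big)\ \ge\ \gamma-\beta . \tag{13}$$

The right side is positive, so unitarity requires a sufficiently large Chern-Simons term. When the inequality is strict, the spectrum is $(1,1,0;1)$. The spin-2 mass is $4|d|/(\beta+\gamma)$ and the spin-1 mass is $4|d/\beta|$.

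Second, take $u=t=1$, $s=\frac12$, $r=-\frac23$, $\beta=2$, $\gamma=-1$, $\xi=0$. By (14) and (15) below, the spin-2 sector is healthy for every $d$ and the spin-1 sector is empty. The scalar form is $-3+(3-16d^2)z$. This model is unitary if and only if $16d^2\le3$.

## V. Concluding Remarks

We have decided linearized unitarity for all couplings of (2) and answered the two questions left open in Ref. [8]. Massless modes can propagate unitarily, in exactly eight spectra, and at most two do so at once. The parity-odd torsion-curvature terms enter the unitarity conditions, but they produce no spectrum that the Chern-Simons term cannot already produce. Thirteen spectra occur without parity violation, namely those with $n_2$ and $n_1$ even. The other ten require it.

These statements concern the free theory at nonzero momentum on Minkowski space. The extra gauge symmetries of a critical model need not survive its interactions, and we make no claim about nonlinear consistency. The family (13) is a natural first case for such a study.

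## Appendix: Explicit Models

Set $\kappa_2=\kappa_1=\kappa_0=\kappa$, as in (3). A sector with $\mu_\lambda=-m\neq0$ has no poles. For $m+\mu_\lambda\ne0$,

$$f_\lambda=(-1)^\lambda\Big[\frac{m\mu_\lambda}{m+\mu_\lambda}+\frac\lambda2\kappa x+\gamma_\lambda x^2\Big]. \tag{14}$$

Eliminating $k$ at fixed $\rho$, and $\phi$ at fixed $\theta$, turns (6) into

$$(a+\gamma_0z)\rho^2+2\kappa x\rho\theta+(a'+cz)\theta^2,\qquad \frac1a=\frac1{\mu_1}-\frac1{\mu_2},\quad a'=\frac{3m\mu_0}{m+\mu_0}. \tag{15}$$

If $\mu_1=\mu_2\ne0$, the variable $k$ instead imposes $\rho=0$. If $\mu_0=-m\ne0$, the variable $\phi$ imposes $\theta=0$. For $\gamma_0=0$ and $\mu_1\mu_2\neq0$, the form (15) reduces to $[a'+(c-\kappa^2/a)z]\,\theta^2$.

**1. Nineteen spectra.** Take $m=\kappa=1$ and $\gamma_0=0$, and choose

$$(\mu_2,\gamma_2)=\begin{cases}(-1,-7),&n_2=0,\\(-\frac12,\,n_2-1),&n_2=1,2,\end{cases}\qquad(\mu_1,\gamma_1)=\begin{cases}(-1,1),&n_1=0,\\(1,\,1-n_1),&n_1=1,2.\end{cases}$$

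By (14), these give the stated $n_2$ and $n_1$. Only $\phi$ is light, so $\tau=0$.

With $\mu_0=-1$ there is no scalar, and we obtain all nine spectra $(n_2,n_1,0;0)$. If $n_2n_1=0$, then $c-1/a\ge1$. In these five cases, $\mu_0=-\frac12$ gives $a'=-3$ and one massive scalar, while $\mu_0=0$ gives one massless scalar. When $n_2$ and $n_1$ are both even, the same choices work with $\kappa=0$.

**2. The spectra $(0,0,2;0)$ and $(0,0,1;1)$.** Take $m=1$, $\mu_2=-1$, $\mu_1=-\frac12$, $\kappa=\gamma_1=0$, $\gamma_2=-1$, $\gamma_0=1$. There are no spinning particles, and (15) is

$$(z-1)\rho^2+(a'+z)\theta^2 .$$

The choices $\mu_0=-\frac12$ and $\mu_0=0$ give the two spectra.

**3. The spectrum $(0,0,0;2)$.** Take $m=1$, $\mu_2=-1$, $\mu_1=\mu_0=\kappa=\gamma_0=0$, $\gamma_1=-1$, $\gamma_2=-5$. Then $f_1=x^2$, so $\varepsilon_1=1$ and $\tau=0$. Moreover,

$$L_0=w^2+3\psi^2+z\theta^2 .$$

Here $k$ is a gauge direction and there is no massive pole. We find $Q_0=6z\phi^2/(3+z)$, so $\Delta=0$, $J_0=1$ and $\nu=2$.

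**4. The spectrum $(1,1,0;1)$.** Take $m=\mu_0=\gamma_0=0$, $\mu_1\mu_2\ne0$ and $\gamma_2>0>\gamma_1$. For $\kappa\ne0$, each of

$$f_2=\kappa x+\gamma_2x^2,\qquad f_1=-\tfrac12\kappa x-\gamma_1x^2$$

has one healthy nonzero root. Both sectors are of type A, and $\tau=0$ for every $\kappa$.

The form (6) depends on $\psi,\phi$ only through $\theta$, and

$$Q_0=2\,(c-\kappa^2/a)\,z\,\theta^2 .$$

There is no massive scalar. On $\mathcal N$, the amplitude $\theta$ is an arbitrary analytic function. Condition (c) therefore holds exactly when $c-\kappa^2/a\ge0$, which is (13) in the parameters (3). For strict inequality $\nu=1$, and at equality $\nu=0$.
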